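\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\skpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{defi*}{Definition}
\numberwithin{equation}{section}

\title{Sphere Bundles, Curvature Operator and a Question of Lott}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lott asked whether every closed, simply connected manifold with almost nonnegative curvature operator is diffeomorphic to a torus bundle over a compact symmetric space. We show that the answer is no. The manifold $\CP^2\#\overline{\CP}{}^2$ is a counterexample of the lowest possible dimension, and there are counterexamples in all dimensions $\geq 6$. They come from the fact, proved here, that almost nonnegative curvature operator passes from the base to the total space of any sphere bundle whose structure group is a torus. In dimension 8 we obtain counterexamples with infinitely many different complex cohomology rings, and in dimension 7 counterexamples with an additional upper curvature bound.
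\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to answer a question of Lott on the topology of manifolds with almost nonnegative curvature operator. A closed manifold is said to have \emph{almost nonnegative curvature operator} if, for each $\delta>0$, it carries a Riemannian metric of diameter at most $1$ whose curvature operator satisfies $\hat R\geq-\delta$. By rescaling, the number $1$ may be replaced by any constant independent of $\delta$.

For $\delta=0$ the situation is understood. The classification completed by B\"ohm and Wilking \cite{BW08} implies that a closed, simply connected manifold with $\hat R\geq 0$ is diffeomorphic to a symmetric space. Herrmann, Sebastian and Tuschmann \cite{HST13} found further manifolds with almost nonnegative curvature operator by showing that this property is inherited by principal torus bundles. Herrmann \cite{Her14} used such bundles over $(\CP^2)^5$ to realize infinitely many complex cohomology rings in dimension 22. Collapse under a lower bound for $\hat R$ was studied by Lott \cite{Lott14}. His question, which is recorded in the introduction of \cite{BCW19}, is whether the torus bundles account for everything:

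\medskip
\noindent\emph{Is every closed, simply connected manifold with almost nonnegative curvature operator diffeomorphic to a torus bundle over a compact symmetric space?}
\medskip

\noindent Here the torus may be a point. Bamler, Cabezas-Rivas and Wilking \cite{BCW19} proved that the answer is yes if the metrics also satisfy a uniform lower volume bound. In that case the manifold admits a metric with $\hat R\geq0$. We show that without the volume bound the answer is no.

\begin{thm}\label{ThmLott}
The manifold $\CP^2\#\overline{\CP}{}^2$ and its products with $\Sph^d$, $d\geq2$, have almost nonnegative curvature operator. None of them is homotopy equivalent to a torus bundle over a compact symmetric space.
\end{thm}

In dimensions 2 and 3 only spheres are closed and simply connected, so dimension 4 is optimal. Allowing Seifert fibrations over orbifolds with $\hat R\geq 0$ would not rescue the statement. Indeed, $\CP^2\#\overline{\CP}{}^2$ has nonzero Euler characteristic, which excludes torus fibres of positive dimension, and it has no metric with $\hat R\geq0$. To our knowledge, it is the first simply connected manifold of nonzero Euler characteristic known to have almost nonnegative, but not nonnegative, curvature operator.

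The geometric part of Theorem \ref{ThmLott} is a special case of the following result.

\begin{thm}\label{ThmBundles}
Let $B$ be a closed, connected manifold with almost nonnegative curvature operator. Let $E=L_1\oplus\dots\oplus L_k\oplus\R^j$, where the $L_i$ are complex line bundles over $B$, the last summand is trivial and $2k+j\geq2$. Then the sphere bundle $S(E)$ has almost nonnegative curvature operator.
\end{thm}

For $k=1$, $j=0$ this is the theorem of \cite{HST13} on circle bundles. Applying the case $k=j=1$ repeatedly shows that all Bott manifolds have almost nonnegative curvature operator. The analogous statement for sectional curvature is due to Fukaya and Yamaguchi \cite{FY92}, and Cheeger \cite{Che73} showed that $\CP^2\#\overline{\CP}{}^2$ has a metric with $\sec\geq0$.

The answer to Lott's question remains negative if one only asks for the complex cohomology ring.

\begin{thm}\label{ThmRings}
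In dimension $8$ and in each dimension $\geq10$ there are infinitely many closed, simply connected manifolds with almost nonnegative curvature operator whose complex cohomology rings are pairwise non-isomorphic. None of these rings is that of a simply connected torus bundle over a compact symmetric space.
\end{thm}

This lowers the dimension 22 of \cite{Her14} to 8, although our examples are not homogeneous. Infinite families of complex cohomology rings among 8-manifolds with $\sec\geq0$ were found by Dessai \cite{Des16}.

An upper curvature bound, such as the one used by Cai \cite{Cai26} to control the sign of the Euler characteristic, does not lead to a positive answer either.

\begin{thm}\label{ThmBounded}
Let $n=7$ or $n\geq9$. There are constants $C,D$ and infinitely many homotopy types of closed, simply connected $n$-manifolds such that
\begin{itemize}
\item for every $\delta>0$, each of them has a metric with $\hat R\geq-\delta$, $\sec\leq C$ and $\diam\leq D$;
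\item none of them is homotopy equivalent to a torus bundle over a compact symmetric space.
\end{itemize}
\end{thm}

We follow the strategy of Herrmann \cite{Her14}, which has two halves. Shrinking the torus orbits of a connection metric makes the Chern classes almost invisible to the curvature operator. The same Chern classes stay visible in the relations among cohomology classes of degree two. Our new step is to carry this out when the orbits degenerate to points. Near a fixed point, shrinking leaves curvature terms that do not become small. We absorb them by a slight concave warping of the base.

We begin in Section \ref{SecCohomology} with the cohomology rings of the examples. The metrics are introduced in Section \ref{SecMetrics} and their curvature is estimated in Section \ref{SecCurvature}. Section \ref{SecProofs} completes the proofs of Theorems \ref{ThmLott}, \ref{ThmBundles} and \ref{ThmRings}, and Section \ref{SecSeven} treats Theorem \ref{ThmBounded}. We close with some questions in Section \ref{SecQuestions}.

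\section{Cohomology rings of the examples}\label{SecCohomology}

Throughout this section $\K$ is $\Z$ or $\C$. For a simply connected space $M$ let
\[Q_\K(M)=\ker\big(\Sym^2\coh^2(M;\K)\to\coh^4(M;\K)\big)\]
be the module of quadratic relations. We say that $Q_\K(M)$ is \emph{spanned by squares} if it is generated by those of its elements that have the form $z^2$ with $z\in\coh^2(M;\K)$. This property depends only on the graded ring $\coh^*(M;\K)$.

\begin{lem}\label{LemSquares}
If $M$ is simply connected and the total space of a torus bundle over a compact symmetric space $X$, then $Q_\K(M)$ is spanned by squares.
\end{lem}

\begin{proof}
The base $X$ is simply connected, hence a product of irreducible symmetric spaces. The module $\coh^2(X;\K)$ has a basis $z_1,\dots,z_s$ with one element for each Hermitian factor, namely a multiple of its K\"ahler class. If the factor is $\Sph^2$, then $z_i^2=0$. By the K\"unneth formula, the remaining $z_i^2$ and the products $z_iz_j$, $i<j$, are linearly independent in $\coh^4(X;\K)$. So $Q_\K(X)$ is spanned by squares.

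Now consider the Serre spectral sequence of $\T^r\to M\to X$. Its column $E_2^{1,*}$ vanishes. Since $\coh^1(M;\K)=0$, the differential $d_2$ maps $E_2^{0,1}$ isomorphically onto a submodule $W\subset\coh^2(X;\K)$. On $E_2^{0,q}=\Lambda^qE_2^{0,1}$ it is the Koszul differential, which is therefore injective for all $q\geq1$. It follows that
\[\coh^2(M;\K)=\coh^2(X;\K)/W\quad\text{and}\quad\ker\big(\coh^4(X;\K)\to\coh^4(M;\K)\big)=W\cdot\coh^2(X;\K).\]
Lift an element of $Q_\K(M)$ to $\Sym^2\coh^2(X;\K)$. By the second equation, we can change the lift by an element of $W\cdot\coh^2(X;\K)$ so that it lies in $Q_\K(X)$. Thus $Q_\K(X)\to Q_\K(M)$ is onto, and the claim follows.
\end{proof}

If $L$ is a complex line bundle over $B$, then $S(L\oplus\R)$ is the projective bundle of $L\oplus\C$, so
\begin{equation}\label{EqProjective}
\coh^*(S(L\oplus\R);\Z)=\coh^*(B;\Z)[y]/\big(y(y+c_1(L))\big),\qquad \deg y=2.
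\end{equation}
Let $H\to\CP^m$ be the hyperplane bundle, $x=c_1(H)$ and $Y_m=S(H\oplus\R)$. In the basis $u=x+y$, $v=-y$ of $\coh^2(Y_m;\Z)$ we have
\[\coh^*(Y_m;\Z)=\Z[u,v]/(uv,\;u^{m+1}+v^{m+1}).\]
The manifold $Y_1$ is the nontrivial $\Sph^2$-bundle over $\Sph^2$, that is, $Y_1=\CP^2\#\overline{\CP}{}^2$.

\begin{lem}\label{LemY}
Let $M=Y_1$ or $M=Y_1\times\Sph^d$ with $d\geq2$. Then $Q_\Z(M)$ is not spanned by squares.
\end{lem}

\begin{proof}
The classes $u$, $v$ are part of a basis of $\coh^2(M;\Z)$, and $uv\in Q_\Z(M)$. But in every square in $\Sym^2\coh^2(M;\Z)$ the coefficient of $uv$ is even.
\end{proof}

For an integer $\alpha\geq1$ let $L_\alpha\to Y_2$ be the line bundle with first Chern class $u+\alpha v$, and put $M_\alpha=S(L_\alpha\oplus\R)$. This is a closed, simply connected 8-manifold. Completing the square in \eqref{EqProjective} gives
\begin{equation}\label{EqRing}
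\coh^*(M_\alpha;\C)=\C[u,v,w]/(uv,\;w^2-u^2-\alpha^2v^2,\;u^3+v^3).
\end{equation}

\begin{lem}\label{LemM}
Let $M=M_\alpha$ or $M=M_\alpha\times\Sph^d$ with $d\geq2$. Then $Q_\C(M)$ is not spanned by squares, and the graded ring $\coh^*(M;\C)$ determines $\alpha$.
\end{lem}

\begin{proof}
The subalgebra generated by $\coh^2(M;\C)$ is \eqref{EqRing}, except that for $d=2$ there is one more generator $z$ with the relation $z^2$. A quadratic form
\[\lambda\, uv+\mu\,(w^2-u^2-\alpha^2v^2)\]
has rank at least two unless $\lambda=\mu=0$, and adding a multiple of $z^2$ does not lower its rank. So the only squares in $Q_\C(M)$ are the multiples of $z^2$ in the case $d=2$. This proves the first claim.

Regard $\Sym^*\coh^2(M;\C)$ as the ring of polynomials on $\coh_2(M;\C)$. The common zero set of $Q_\C(M)$ consists of four lines, which lie in $\{z=0\}$ if $d=2$. In the coordinates $(u,v,w)$ they are spanned by
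\[p_1=(\alpha,0,\alpha),\quad p_2=(-\alpha,0,\alpha),\quad p_3=(0,1,-\alpha),\quad p_4=(0,-1,-\alpha).\]
These vectors have sum zero, and any three of them are linearly independent. Hence the ring determines them up to order and a common factor.

Every cubic relation is a multiple of $u^3+v^3$ modulo the ideal generated by $Q_\C(M)$. Its values at $p_1,\dots,p_4$ are therefore a common multiple of $\alpha^3,-\alpha^3,1,-1$. For any cubic relation whose values are not all zero, the ratio of the largest to the smallest absolute value is $\alpha^3$.
\end{proof}

\section{Metrics on line bundles}\label{SecMetrics}

We will obtain $S(E)$ as an almost convex hypersurface in $E$. The metric on $E$ is built by adding one line bundle at a time, and the next definition lists what has to be preserved in each step.

\begin{defi*}
Let $(N,g)$ be a Riemannian manifold, $\psi\colon N\to[0,\infty)$ a smooth function and $\delta>0$. The triple $(N,g,\psi)$ is \emph{$\delta$-admissible} if the set $K=\{\psi\leq\frac12\}$ is compact and on $K$ we have
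\[\hat R\geq-\delta,\qquad-\delta\,g\leq\nabla^2\psi\leq(1+\delta)\,g,\qquad|\nabla\psi|^2\geq2\psi.\]
\end{defi*}

Fix such a triple and a Hermitian line bundle $\pi\colon L\to N$ with a unitary connection. Let $P$ be the unit circle bundle of $L$. Its connection form $\gamma$ is taken to be real valued, with period $2\pi$ along the fibres, and we write $d\gamma=\pi^*\Omega$. Let $\kappa$ be the maximum of $|\Omega|$ on $K$, where $|\Omega|^2=\sum_{i<j}\Omega_{ij}^2$ in an orthonormal frame.

Let $r$ be the norm function on $L$. For $0<\varepsilon\leq(4\kappa+1)^{-1}$ put
\[f(r)=\varepsilon\tanh(r/\varepsilon),\qquad h(r)=1-\kappa\varepsilon^2\log\cosh(r/\varepsilon).\]
On $0\leq r<2$ these functions satisfy
\begin{equation}\label{EqBounds}
0\leq f\leq\min(r,\varepsilon),\qquad0<f'\leq1,\qquad rf'\leq f,\qquad\tfrac12\leq1-2\kappa\varepsilon\leq h\leq1,
\end{equation}
and
\begin{equation}\label{EqODE}
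h'=-\kappa f,\qquad-\frac{f''}{f}=\frac{2f'}{\varepsilon^2}.
\end{equation}
On the open disc bundle $N_L=\{r<2\}\subset L$ we define
\begin{equation}\label{EqMetric}
g_\varepsilon=dr^2+f(r)^2\gamma^2+h(r)^2\,\pi^*g,\qquad\psi_L=\psi\circ\pi+\tfrac12r^2.
\end{equation}
The fibres of $g_\varepsilon$ are pieces of Hamilton's cigar of width $\varepsilon$. The relation $h'=-\kappa f$ is modelled on the K\"ahler condition in Calabi's ansatz, but its sign is always chosen so that $h$ is concave.

\begin{lem}\label{LemSmooth}
The tensor $g_\varepsilon$ is a smooth Riemannian metric on $N_L$, and it is bounded above by the connection metric $dr^2+r^2\gamma^2+\pi^*g$.
\end{lem}

\begin{proof}
We have
\[g_\varepsilon=(dr^2+r^2\gamma^2)+\frac{f^2-r^2}{r^4}\,(r^2\gamma)^2+h^2\pi^*g.\]
The first summand and the one-form $r^2\gamma$ are smooth on $L$. The functions $(f^2-r^2)/r^4$ and $h$ are smooth and even in $r$. Along the zero section $g_\varepsilon$ agrees with the connection metric. The inequality follows from \eqref{EqBounds}.
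\end{proof}

\section{The curvature operator of the metrics}\label{SecCurvature}

We write $R(X,Y,Z,W)=\skpr{\hat R(X\wedge Y)}{Z\wedge W}$, so that $R(X,Y,X,Y)$ is the sectional curvature of an orthonormal pair. Let $E_1,\dots,E_m$ be a local orthonormal frame of $(N,g)$. The components $\Omega_{ij}$, $\nabla_k\Omega_{ij}$ and $R^g_{ijkl}$ refer to this frame.

On $\{r>0\}$ we use the orthonormal frame $e_0,e_\theta,e_1,\dots,e_m$. Here $e_0=\partial_r$, the vector $e_\theta$ is tangent to the circle orbits with $\gamma(e_\theta)=1/f$, and $e_i$ is the horizontal lift of $E_i/h$. Latin indices run from $1$ to $m$. Put
\[a=\frac{f'}{f},\qquad b=\frac{h'}{h},\qquad F_{ij}=\frac{f}{2h^2}\,\Omega_{ij}.\]

Each level set of $r$ is a copy of $P$ with the connection metric $f^2\gamma^2+h^2\pi^*g$. Denote its Levi-Civita connection by $\bar\nabla$ and its curvature by $\bar R$. On the level set, $e_\theta$ is a unit Killing field with $\bar\nabla_{e_\theta}e_\theta=0$ and $\skpr{\bar\nabla_{e_i}e_\theta}{e_j}=F_{ij}$. The standard formulas for circle bundles (see \cite{Kob63} or \cite[Chapter 9]{Bes87}) read
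\begin{equation}\label{EqCircle}
\begin{aligned}
\bar R_{\theta i\theta j}&=\textstyle\sum_kF_{ik}F_{jk},\qquad\qquad
\bar R_{ijk\theta}=-\dfrac{f}{2h^3}\,\nabla_k\Omega_{ij},\\
\bar R_{ijkl}&=h^{-2}R^g_{ijkl}-2F_{ij}F_{kl}-F_{ik}F_{jl}+F_{il}F_{jk}.
\end{aligned}
\end{equation}

\begin{lem}\label{LemComponents}
The curvature tensor of $g_\varepsilon$ is given by
\begin{enumerate}[label=\emph{(\alph*)}]
\item $R_{0\theta0\theta}=-f''/f$, \quad $R_{0i0j}=-(h''/h)\,\delta_{ij}$, \quad $R_{0\theta0i}=0$;
\item $R_{\theta i\theta j}=\bar R_{\theta i\theta j}-ab\,\delta_{ij}$, \quad $R_{ijk\theta}=\bar R_{ijk\theta}$, \quad $R_{ijkl}=\bar R_{ijkl}-b^2(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$;
\item $R_{ij\theta0}=2(a-b)F_{ij}$, \quad $R_{i\theta j0}=(a-b)F_{ij}$, \quad $R_{ijk0}=R_{i\theta\theta0}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The shape operator $A=\nabla e_0$ of a level set satisfies $Ae_\theta=a\,e_\theta$ and $Ae_i=b\,e_i$, and our frame is parallel in the direction $e_0$. So (a) is the Riccati equation and (b) is the Gauss equation.

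Let $\eta$ be the one-form dual to $e_\theta$. The functions $a$ and $b$ are constant on the level set, hence
\[\skpr{(\bar\nabla_XA)Y}{Z}=(a-b)\big((\bar\nabla_X\eta)(Y)\,\eta(Z)+\eta(Y)\,(\bar\nabla_X\eta)(Z)\big).\]
Now (c) follows from the Codazzi equation
\[R(X,Y,Z,e_0)=\skpr{(\bar\nabla_XA)Y-(\bar\nabla_YA)X}{Z}.\qedhere\]
\end{proof}

As $\varepsilon\to0$, the quantities $f$, $b$ and $F_{ij}$ become small. The components in (c) do not, because $aF_{ij}=f'\Omega_{ij}/(2h^2)$ and $f'(0)=1$. The functions $f$ and $h$ were chosen to dominate exactly these components.

\begin{prop}\label{PropStep}
Let $(N,g,\psi)$ be $\delta$-admissible and $\delta'>\delta$. Then $(N_L,g_\varepsilon,\psi_L)$ is $\delta'$-admissible for all sufficiently small $\varepsilon$.
\end{prop}

\begin{proof}
The set $\{\psi_L\leq\frac12\}$ is closed and contained in the compact set $\pi^{-1}(K)\cap\{r\leq1\}$. By continuity, it suffices to check the three inequalities at points over $K$ with $0<r\leq1$. We write $O(\varepsilon)$ for a quantity that is bounded at these points by a constant times $\varepsilon$, the constant being independent of $\varepsilon$. By \eqref{EqBounds} and \eqref{EqODE}, each of $f$, $b$, $F_{ij}$ and $1-h$ is $O(\varepsilon)$. Moreover
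\[-\frac{h''}{h}=-ab=\frac{\kappa f'}{h}.\]

\emph{The curvature operator.} Write a bivector as
\[\xi=s\,e_0\wedge e_\theta+e_0\wedge X+e_\theta\wedge Y+\beta,\]
where $X=\sum X_ie_i$, $Y=\sum Y_ie_i$ and $\beta=\sum_{i<j}\beta_{ij}\,e_i\wedge e_j$. We identify $e_i$ with $E_i$ when inserting these into $\Omega$ or $\hat R^g$. By Lemma \ref{LemComponents} and \eqref{EqCircle},
\begin{align*}
\skpr{\hat R\xi}{\xi}={}&\frac{2f'}{\varepsilon^2}\,s^2-\frac{2f'}{h^2}\,s\skpr{\Omega}{\beta}\\
&+\frac{\kappa f'}{h}\big(|X|^2+|Y|^2\big)-\frac{f'}{h^2}\,\Omega(X,Y)\\
&+h^{-2}\skpr{\hat R^g\beta}{\beta}+O(\varepsilon)\,|\xi|^2.
\end{align*}
Since $h\geq\frac12$ and $f'\leq 1$, we have
\[\frac{2f'}{h^2}\,|s\skpr{\Omega}{\beta}|\leq8\kappa f'\,|s|\,|\beta|\leq\frac{2f'}{\varepsilon^2}\,s^2+8\kappa^2\varepsilon^2|\beta|^2.\]
So the first line is at least $-8\kappa^2\varepsilon^2|\beta|^2$. The second line is nonnegative, because
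\[\frac{f'}{h^2}\,|\Omega(X,Y)|\leq\frac{\kappa f'}{2h^2}\big(|X|^2+|Y|^2\big)\leq\frac{\kappa f'}{h}\big(|X|^2+|Y|^2\big).\]
In the third line, $h^{-2}\skpr{\hat R^g\beta}{\beta}\geq-(\delta+O(\varepsilon))|\beta|^2$. Altogether $\hat R\geq-\delta-O(\varepsilon)$.

\emph{The Hessian.} The Hessian of $\frac12r^2$ is diagonal in our frame. Its entries are $1$ on $e_0$, $ra\in(0,1]$ on $e_\theta$, and $rb=O(\varepsilon)$ on each $e_i$. The function $\phi=\psi\circ\pi$ is annihilated by $e_0$ and $e_\theta$. Its Hessian vanishes on the plane they span, and
\begin{gather*}
\nabla^2\phi(e_i,e_j)=h^{-2}\,\nabla^2\psi(E_i,E_j),\\
\nabla^2\phi(e_i,e_0)=-b\,e_i(\phi),\qquad\nabla^2\phi(e_i,e_\theta)=-\textstyle\sum_jF_{ij}\,e_j(\phi).
\end{gather*}
The last two expressions are $O(\varepsilon)$. Up to an error $O(\varepsilon)$, the Hessian of $\psi_L$ is thus block diagonal with blocks $1$, $ra$ and $\nabla^2\psi$. Its eigenvalues lie in $[-\delta',1+\delta']$ when $\varepsilon$ is small.

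\emph{The gradient.} As $h\leq1$, we have
\[|\nabla\psi_L|^2=h^{-2}|\nabla\psi|^2+r^2\geq2\psi+r^2=2\psi_L.\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{ThmLott}, \ref{ThmBundles} and \ref{ThmRings}}\label{SecProofs}

\begin{proof}[Proof of Theorem \ref{ThmBundles}]
Let $0<\delta\leq1$, and choose a metric $g_B$ on $B$ with $\diam\leq1$ and $\hat R\geq-\delta/2$. Equip each $L_i$ with a Hermitian metric and a unitary connection. The Riemannian product $B\times\R^j$ with the function $\psi(p,t)=\frac12|t|^2$ is $\delta/2$-admissible.

Apply Proposition \ref{PropStep} successively to the pullbacks of $L_1,\dots,L_k$, each time choosing a new $\varepsilon$ after the previous metric has been fixed. The result is a $\delta$-admissible triple $(N,g,\psi)$. Here $N$ is an open neighbourhood of the closed unit disc bundle in $E$, and $2\psi$ is the square of the fibre norm. In particular $S(E)=\{\psi=\frac12\}$. We give $S(E)$ the induced metric.

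Along $S(E)$ we have $|\nabla\psi|\geq1$. So the principal curvatures, which are the eigenvalues of $\nabla^2\psi/|\nabla\psi|$ on the tangent space, lie in $[-\delta,1+\delta]$. By the Gauss equation, the curvature operator of $S(E)$ is the sum of the restriction of the ambient one and the second exterior power of the shape operator. The eigenvalues of the latter are products of two principal curvatures. Hence
\[\hat R_{S(E)}\geq-\delta-\delta(1+\delta)\geq-3\delta.\]

By Lemma \ref{LemSmooth} and induction, $g$ is bounded above by the connection metric on $E$ with base $(B,g_B)$ and Euclidean fibres. For that metric, $S(E)\to B$ is a Riemannian submersion whose fibres are unit spheres of positive dimension. Therefore $\diam S(E)\leq1+\pi$. Since $\delta$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLott}]
The round sphere $\CP^1$ has $\hat R\geq0$. Theorem \ref{ThmBundles} applies to $Y_1=S(H\oplus\R)=\CP^2\#\overline{\CP}{}^2$, and then to the trivial bundles $Y_1\times\Sph^d$. By Lemmas \ref{LemSquares} and \ref{LemY}, none of these manifolds is homotopy equivalent to a torus bundle over a compact symmetric space.
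\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRings}]
The Fubini--Study metric on $\CP^2$ has $\hat R\geq0$. By Theorem \ref{ThmBundles}, the manifolds $Y_2$, $M_\alpha$ and $M_\alpha\times\Sph^d$ have almost nonnegative curvature operator. The statements on the cohomology rings are Lemmas \ref{LemSquares} and \ref{LemM}.
\end{proof}

\section{The 7-dimensional family}\label{SecSeven}

The examples for Theorem \ref{ThmBounded} are easier to handle, because the circle orbits that we shrink never degenerate to points. For $k\geq1$ let $V_k=S(H^k\oplus H^{k+1})$, where $H$ is the hyperplane bundle over $\CP^2$. This is a closed, simply connected 7-manifold.

\begin{lem}\label{LemV}
Let $M=V_k$ or $M=V_k\times\Sph^d$ with $d\geq2$. The torsion subgroup of $\coh^4(M;\Z)$ has order $k(k+1)$, and $Q_\Z(M)$ is not spanned by squares.
\end{lem}

\begin{proof}
Put $q=k(k+1)$. The Euler class of $H^k\oplus H^{k+1}$ is $qx^2$. By the Gysin sequence, $\coh^2(V_k;\Z)=\Z x$, and $\coh^4(V_k;\Z)$ is cyclic of order $q$ with generator $x^2$. The first claim follows from the K\"unneth formula. We also see that $qx^2\in Q_\Z(M)$.

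Since $q$ is not a perfect square, some prime $\ell$ occurs in $q$ with odd exponent. Suppose that $z^2\in Q_\Z(M)$, and let $c$ be the coefficient of $x$ in $z$. Restriction to $V_k$ shows that $q$ divides $c^2$, and then $\ell q$ divides $c^2$. So in every integral combination of such squares, the coefficient of $x^2$ is divisible by $\ell q$. Hence $qx^2$ is not such a combination.
\end{proof}

Let $\T^2$ act on $\Sph^5\times\Sph^3$, the first circle by the Hopf action on $\Sph^5$ and the second with weights $(k,k+1)$ on $\Sph^3\subset\C^2$. Then $V_k$ is the quotient by the diagonal circle. The remaining circle acts on $V_k$ with finite isotropy groups, and its orbit space is $\CP^2\times\Sigma_k$, where $\Sigma_k$ is the orbifold quotient of $\Sph^3$.

Give $\CP^2$ the Fubini--Study metric with $1\leq\sec\leq4$, and give $\Sigma_k$ the quotient metric of the unit sphere. The Killing field $Z$ of the circle action on $\Sph^3$ satisfies $|Z|\geq k$, and $\nabla Z$ has operator norm at most $k+1$. By O'Neill's formula, the curvature of $\Sigma_k$ lies between $1$ and $1+3(k+1)^2/k^2\leq13$. So the product metric $g$ on $\CP^2\times\Sigma_k$ has $\hat R\geq0$, $\sec\leq13$ and $\diam\leq\frac32\pi$.

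Let $\gamma$ be an invariant one-form on $V_k$ that takes the value $1$ on the generator of the circle action, and let $g_t$ be the sum of $t^2\gamma^2$ and the pullback of $g$.

\begin{prop}\label{PropV}
Let $k\geq1$ and $\delta>0$. For all sufficiently small $t$, the metric $g_t$ on $V_k$ satisfies $\hat R\geq-\delta$, $\sec\leq14$ and $\diam\leq2\pi$.
\end{prop}

\begin{proof}
The circle action is locally free, so $g_t$ is locally a connection metric over an orbifold chart of $\CP^2\times\Sigma_k$. The formulas \eqref{EqCircle} are local and apply with $f=t$ and $h=1$. The tensors $\Omega=d\gamma$ and $\nabla\Omega$ do not depend on $t$, and they are bounded since $V_k$ is compact. Hence the curvature operator of $g_t$ differs by $O(t)$ from the operator that equals $\hat R^g$ on horizontal bivectors and vanishes on their orthogonal complement. This gives both curvature bounds. The orbits have length at most $2\pi t$, so $\diam(V_k,g_t)\leq\frac32\pi+\pi t$.
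\end{proof}

Taking Riemannian products with unit spheres preserves these bounds, up to enlarging the diameter bound. Theorem \ref{ThmBounded} now follows from Proposition \ref{PropV} and Lemmas \ref{LemSquares} and \ref{LemV}.

\section{Further remarks and questions}\label{SecQuestions}

No upper curvature bound is possible for $\CP^2\#\overline{\CP}{}^2$. With such a bound, the Chern--Gauss--Bonnet formula would bound the volume from below, and \cite{BCW19} would produce a metric with $\hat R\geq0$. In our metrics the curvature blows up like $\varepsilon^{-2}$ along the two sections fixed by the circle action.

Theorem \ref{ThmLott} decides Lott's question in every dimension except one. In dimension 5 our construction gives nothing new, since both $\Sph^3$-bundles over $\Sph^2$ are also circle bundles over $\Sph^2\times\Sph^2$.

\begin{question}
Does Lott's question have a positive answer in dimension $5$?
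\end{question}

The manifolds $Y_m$, $M_\alpha$ and $V_k$ are not torus bundles over symmetric spaces, but they are free torus quotients of products of spheres. More generally, the sphere bundles of Theorem \ref{ThmBundles} become trivial when pulled back to a suitable principal torus bundle over the base. This suggests the following weaker form of the question.

\begin{question}
Let $M$ be a closed, simply connected manifold with almost nonnegative curvature operator. Is there a principal torus bundle over $M$ whose total space is diffeomorphic to a torus bundle over a compact symmetric space?
\end{question}

\end{document}
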